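\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}
\newcommand\abs[1]{\lvert #1\rvert}
\newcommand\spn[1]{\langle #1\rangle}
\newcommand\pivot{\wedge}
\newcommand\F{\mathbb F_2}
\newcommand\cart{\mathbin{\square}}
\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{PROP}[THM]{Proposition}
\newtheorem*{THMGRID}{Theorem \ref{thm:grid}}
\newtheorem*{THMMAIN}{Theorem \ref{thm:main}}

\begin{document}
\title[Unavoidable vertex-minors]{Unavoidable vertex-minors in highly connected graphs and a doubly exponential grid theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A set $Z$ of vertices of a graph is \emph{$k$-linked} if every vertex partition $(X,Y)$ has cut-rank at least $\min(\abs{X\cap Z},\abs{Y\cap Z},k)$.

We determine, for every $k$, the vertex-minors forced by a large $k$-linked set. They are the Cartesian products of a connected $k$-vertex graph with a large clique, and certain periodic graphs defined by invertible $k\times k$ matrices. The case $k=2$ gives the theorem of Kwon and Oum on prime graphs. We also prove that rank-width $2^{2^{O(h^8)}}$ forces every circle graph on $h$ vertices as a vertex-minor. This is a new proof of the grid theorem for vertex-minors, with an elementary bound.
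\end{abstract}
\keywords{vertex-minor, rank-width, rank connectivity, grid theorem, circle graph}
\maketitle

\section{Introduction}\label{sec:intro}
Graphs are finite and simple, and all linear algebra is over the binary field $\F$. Our starting point is the following group of theorems.
\begin{itemize}
\item (Kwon and Oum \cite{KO2014})

Every sufficiently large \emph{connected} graph has $K_n$ as a vertex-minor.
\item (Kwon and Oum \cite{KO2014})

Every sufficiently large \emph{prime} graph has as a vertex-minor either the cycle $C_n$ or two copies of $K_n$ joined by a perfect matching.
\item (Geelen, Kwon, McCarty, and Wollan \cite{GKMW2023})

Every graph of sufficiently large \emph{rank-width} has every circle graph on $h$ vertices as a vertex-minor.
\end{itemize}
The third is the \emph{grid theorem for vertex-minors}. Similar theorems hold for rank-depth \cite{KMOW2021} and linear rank-width \cite{CO2026}.

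The three hypotheses belong to one scale. Let $\rho$ be the cut-rank function of a graph $G$. A set $Z\subseteq V(G)$ is \emph{$k$-linked} if
\[\rho(X)\ge\min(\abs{Z\cap X},\abs{Z\setminus X},k)\qquad\text{for all }X\subseteq V(G),\]
and \emph{well-linked} if it is $k$-linked for all $k$. The graph is \emph{$k$-rank-connected} \cite{Oum2023} if $V(G)$ is $k$-linked. For graphs on at least five vertices this means connected when $k=1$ and prime when $k=2$. Large rank-width amounts to having a large well-linked set.

These theorems leave two questions open. The first is how large the rank-width has to be. For graph minors, Robertson, Seymour, and Thomas \cite{RST1994} obtained an exponential bound in the grid theorem, and Chekuri and Chuzhoy \cite{CC2016} a polynomial one. For vertex-minors, to our knowledge, no elementary bound was known. The proof in \cite{GKMW2023} uses Ramsey's theorem at each step of an induction, so its bound is at least a tower whose height grows with $h$. We show that two exponentials suffice.

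\begin{THMGRID}
There is a constant $c$ such that every graph of rank-width greater than $2^{2^{ch^8}}$ has every circle graph on $h$ vertices as a vertex-minor.
\end{THMGRID}

The second question is what is unavoidable for a fixed $k\ge3$. Geelen and Joeris \cite{GJ2016} answered the corresponding question for graph minors. For vertex-minors we need two kinds of graphs, both on the vertex set $[n]\times[k]$, where $[n]=\{1,\ldots,n\}$.
\begin{itemize}
\item For a graph $H$ on $[k]$, the Cartesian product $H\cart K_n$ consists of $n$ copies of $H$, with the $n$ copies of each vertex made into a clique.
\item For a $k\times k$ matrix $M$, the graph $L_n(M)$ is defined as follows. If $(i,a)$ precedes $(j,b)$ lexicographically, then they are adjacent if and only if $M_{ab}=1$. This is a letter graph in the sense of Petkov\v sek \cite{Petkovsek2002}.
\end{itemize}
The \emph{$k$-basic graphs of length $n$} are the graphs $H\cart K_n$ with $H$ connected, and the graphs $L_n(M)$ such that $M$ is invertible and $M+M^T$ is the adjacency matrix of a connected graph.

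\begin{THMMAIN}
For all $k$ and $n$, there is $N$ such that every graph with a $k$-linked set of size $N$ has a $k$-basic graph of length $n$ as a vertex-minor.
\end{THMMAIN}

In particular this applies to all large $k$-rank-connected graphs. Long $k$-basic graphs have large $k$-linked sets, so the theorem loses no connectivity. We show this in Section~\ref{sec:optimal}, where we also prove that any such list needs $2^{\Omega(k^2)}$ families. The case $k=2$ gives the theorem on prime graphs; see Section~\ref{sec:discussion}.

The argument has three parts.
\begin{enumerate}
\item A periodic graph that is suitably connected and is attached with large rank to a few other vertices contains every small circle graph (Section~\ref{sec:circle}).
\item A well-linked set of doubly exponential size yields such a periodic graph (Section~\ref{sec:grid}).
\item If the rank-width is bounded, then a large $k$-linked set yields a periodic graph whose period can be reduced to exactly $k$ (Section~\ref{sec:main}).
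\end{enumerate}
All three use a calculus of graphs labeled by vectors, developed in Section~\ref{sec:labeled}.

Several ideas come from earlier work. The basic operation on a pair of twins appears in \cite[Proposition 5.6]{KO2014} and in the disentangling lemma of \cite{GKMW2023}; our Lemma~\ref{lem:link} is a variant of the latter. The outline of (2), finding many stars and then joining them, also follows \cite{GKMW2023}, where the stars are supplied by \cite{KO2020}. The gain comes from finding and joining the stars with polynomial loss, from using a Ramsey-type lemma only $O(\log h)$ times in succession, and from needing only $O(h^2)$ stars in (1).

\section{Preliminaries}\label{sec:prelim}
We write $A=A_G$ for the adjacency matrix of $G$, and $N(v)$ and $N[v]$ for the open and closed neighborhoods of $v$. Two vertices outside a set $S$ are \emph{$S$-twins} if they have the same neighbors in $S$. A vertex $x$ \emph{distinguishes} two other vertices if it is adjacent to exactly one of them. Logarithms have base $2$.

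\subsection{Vertex-minors}
The graph $G*v$ is obtained by \emph{local complementation} at $v$, which complements the subgraph induced on $N(v)$. Graphs related by a sequence of local complementations are \emph{locally equivalent}. A \emph{vertex-minor} of $G$ is obtained by local complementations and vertex deletions; when the names of the vertices play no role, we allow isomorphic copies. For an edge $uv$, the \emph{pivot} is $G\pivot uv=G*u*v*u=G*v*u*v$. Up to local equivalence, $G\pivot vw\setminus v$ does not depend on the neighbor $w$ of $v$; see \cite{Oum2005}.

For distinct vertices $u$ and $v$, let $G\circ uv$ be $G*u*v$ if they are nonadjacent and $G\pivot uv$ if they are adjacent. We call this a \emph{pair operation}. Let $x,y$ be two other vertices, and put $a=A(x,u)$, $a'=A(x,v)$, $b=A(y,u)$, $b'=A(y,v)$. The pair operation adds
\begin{equation}\label{eq:pair}
ab+a'b'+A(u,v)(a+a')(b+b')
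\end{equation}
to $A(x,y)$. It keeps $A(u,v)$. The neighborhoods of $u$ and $v$ outside $\{u,v\}$ are kept if $A(u,v)=0$ and exchanged otherwise. When $b=b'$, the expression \eqref{eq:pair} equals $(a+a')b$, which gives the following.

\begin{LEM}\label{lem:twins}
A pair operation on $S$-twins $u,v$ does not change $G[S]$. For $x\notin S$, it adds $N(u)\cap S$ to $N(x)\cap S$ modulo $2$ if $x$ distinguishes $u$ and $v$, and otherwise it keeps $N(x)\cap S$.
\end{LEM}

The next lemma computes vertex-minors by solving linear equations.

\begin{LEM}\label{lem:schur}
Let $(X,Y)$ be a partition of $V(G)$, and let $B$ be a symmetric matrix that agrees with $A_G$ off the diagonal. Suppose that for each $y\in Y$ there is a vector $\xi_y\in e_y+\F^X$ such that $B\xi_y$ vanishes on $X$. Then $G$ has a vertex-minor on $Y$ in which distinct $y,z$ are adjacent if and only if $(B\xi_y)_z=1$.
\end{LEM}
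\begin{proof}
If $B[X,X]=0$, then the hypothesis gives $B[X,Y]=0$, and $G[Y]$ is the required graph. Otherwise either $B_{xx}=1$ for some $x\in X$, or $B_{xx}=B_{x'x'}=0$ and $B_{xx'}=1$ for some $x,x'\in X$. Let $B'$ be the Schur complement of this $1\times1$ or $2\times2$ block. Off the diagonal, $B'$ is the adjacency matrix of $G*x\setminus x$ or $G\pivot xx'\setminus x\setminus x'$. As $B\xi_y$ vanishes on the block, $B'$ maps the restriction of $\xi_y$ to the restriction of $B\xi_y$. Now use induction on $\abs X$.
\end{proof}

A \emph{circle graph} is an intersection graph of chords of a circle. A \emph{permutation graph} is given by two linear orders on its vertices, with two vertices adjacent when the orders disagree on them. By reversing one order, we may equally ask that they agree.

\begin{LEM}[{\cite[Section 3]{GKMW2023}}]\label{lem:perm}
Every circle graph on $h$ vertices is a vertex-minor of a permutation graph on $3h$ vertices.
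\end{LEM}

\subsection{Cut-rank function}
For disjoint $X,Y\subseteq V(G)$, let $\rho^*(X,Y)$ be the rank of $A[X,Y]$. The \emph{cut-rank} of $X$ is $\rho(X)=\rho^*(X,V(G)\setminus X)$, and $\kappa(X,Y)$ is the minimum of $\rho(X')$ over $X\subseteq X'\subseteq V(G)\setminus Y$. Local complementation preserves $\rho$ \cite{Oum2005}, so it preserves $k$-linked sets. The \emph{rank-width} of $G$ is the least $r$ for which there is a subcubic tree with leaf set $V(G)$ in which every edge cuts off a set of leaves of cut-rank at most $r$.

\begin{THM}[{Oum and Seymour \cite[Section 5]{OS2006}}]\label{thm:welllinked}
A graph of rank-width greater than $r$ has a well-linked set of size $r$.
\end{THM}

\begin{LEM}[{Oum \cite[Lemma 4.4]{Oum2005}}]\label{lem:oum}
Let $vw$ be an edge of $G$, and let $G_1,G_2$ be two of the three graphs $G\setminus v$, $G*v\setminus v$, $G\pivot vw\setminus v$. For all partitions $(X_1,X_2)$ and $(Y_1,Y_2)$ of $V(G)\setminus\{v\}$,
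\[\rho_{G_1}(X_1)+\rho_{G_2}(Y_1)\ge\rho_G(X_1\cap Y_1)+\rho_G(X_2\cap Y_2)-1.\]
\end{LEM}
Oum states this with $G_1=G\setminus v$. The remaining case follows by applying it to $G*v$, because $(G*v)\pivot vw=(G\pivot vw)*w$.

A \emph{linking property} with terminal set $T$ is either the property that $T$ lies in one component, or the property that $\kappa(T_1,T_2)\ge t$ for a fixed partition $(T_1,T_2)$ of $T$ and a fixed $t$. If a vertex-minor of $G$ containing $T$ has such a property, then so does $G$.

\begin{LEM}\label{lem:linking}
Let $G$ have a linking property with terminal set $T$.
\begin{enumerate}
\item If $v\notin T$ and $vw$ is an edge, then at least two of $G\setminus v$, $G*v\setminus v$, $G\pivot vw\setminus v$ have the property.
\item After suitable local complementations at vertices outside $T$, the subgraph induced on $T$ has the property.
\item If $u,v\notin T$ are distinct and neither $G\setminus u$ nor $G\setminus v$ has the property, then $G\circ uv\setminus u\setminus v$ has it.
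\end{enumerate}
\end{LEM}
\begin{proof}
(1) Suppose two of the graphs fail, and apply Lemma~\ref{lem:oum} to partitions witnessing this. For the second kind of property we get $2t-2\ge2t-1$. For the first kind, both partitions split $T$, so we can name their sides so that $X_1\cap Y_1$ and $X_2\cap Y_2$ meet $T$. Then we get $0\ge1$.

(2) An isolated vertex outside $T$ can always be deleted. So this follows from (1) by removing one vertex at a time.

(3) Suppose $u,v$ are nonadjacent. By (1), $G*u\setminus u$ has the property. Deleting $v$ from it gives a vertex-minor of $G\setminus v$, so (1) shows that $G*u*v\setminus u\setminus v$ has the property.

Suppose they are adjacent. By (1), $G'=G\pivot uv\setminus u$ has the property, and we may assume that $v$ has a neighbor $w$ in $G'$. The graph $(G\pivot uv)\pivot vw\setminus v$ is locally equivalent to $(G\pivot uv)\pivot vu\setminus v=G\setminus v$. Hence $G'\pivot vw\setminus v$ fails, and $G'\setminus v$ has the property by (1).
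\end{proof}

\begin{LEM}\label{lem:degree}
Every connected graph on $n\ge2$ vertices is locally equivalent to a graph with a vertex of degree at least $\sqrt{n/2}$.
\end{LEM}
\begin{proof}
We shrink a set $U$ inducing a connected subgraph, starting from $U=V(G)$. Let $t_u$ be the number of vertices outside $U$ with a neighbor in $U$ at the time when $\abs U=u$. In this proof all neighborhoods are taken in $U$.

Let $u\ge3$. For each $v\in U$ fix $w\in N(v)$. There are three \emph{moves} at $v$: pass to $G$, $G*v$, or $G\pivot vw$, and then remove $v$ from $U$. A move is \emph{good} if the new $U$ is connected. By Lemma~\ref{lem:linking}(1) there are at least $2u$ good moves.

An outside vertex loses all its neighbors in $U$ under the three moves exactly when its neighborhood is $\{v\}$, $N[v]$, or $N(v)$, respectively. If two moves have the same set, then $\{v\}=N(v')$, $N[v]=N[v']$, or $N(v)=N(v')$ for some $v\ne v'$. In each case the move at $v$ isolates $v'$ in the new $U$. So good moves have distinct sets, and one of them loses at most $t_u/(2u)$ outside vertices. It also gains $v$. Thus
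\[t_{u-1}\ge\Bigl(1-\frac1{2u}\Bigr)t_u+1,\qquad\text{and so}\qquad \frac{t_{u-1}}{\sqrt{u-1}}\ge\frac{t_u}{\sqrt u}+\frac1{\sqrt n}.\]
At the end, one of the two vertices of $U$ has degree at least $1+t_2/2\ge1+(n-2)/\sqrt{2n}\ge\sqrt{n/2}$.
\end{proof}

\subsection{A Ramsey-type lemma}
A graph is \emph{$d$-tame} if, in every locally equivalent graph and for every vertex set $S$, the vertices outside $S$ have at most $(\abs S+1)^d$ distinct neighborhoods in $S$.

\begin{LEM}\label{lem:tame}
Let $h\ge3$ and $d\ge4^{h^2}$. If $G$ is not $d$-tame, then every graph on $h$ vertices is a vertex-minor of $G$.
\end{LEM}
\begin{proof}
By the Sauer--Shelah lemma \cite{Sauer1972}, some locally equivalent graph has a set $D$ of size $d$ such that every subset of $D$ is the neighborhood in $D$ of a vertex outside $D$. By Ramsey's theorem, $D$ contains a clique or stable set consisting of a vertex $c_0$ and vertices $c_{ij}$ indexed by the pairs in $[h]$. Choose $y_1,\ldots,y_h\notin D$ so that, among these, $y_i$ is adjacent exactly to the $c_{ij}$ with $j\ne i$. After local complementation at $c_0$ if necessary, the $c_{ij}$ are pairwise nonadjacent. Local complementations at the $c_{ij}$ now change the pairs $y_iy_j$ independently.
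\end{proof}

Consider a sequence of pairwise disjoint $q$-tuples of vertices; a tuple may repeat a vertex. It is \emph{homogeneous} if the truth of $x_a=x_b$ and the value $A(x_a,x_b)$ for a member $x$, and the value $A(x_a,y_b)$ for a member $x$ and a later member $y$, depend only on $a$ and $b$. The following proof adapts an argument of Erd\H os and Hajnal \cite{EH1989}.

\begin{LEM}\label{lem:ramsey}
Let $q\ge10$ and $n\ge d\ge2^{q^2}$. In a $d$-tame graph, every sequence of at least $2^{d^4\log^2n}$ pairwise disjoint $q$-tuples has a homogeneous subsequence of length $n$.
\end{LEM}
\begin{proof}
Let $f=2^\ell$ with $n^d\le f<2n^d$, and let $b=f^{4dq}$. A tuple has at most $d^2$ possible patterns of equalities and edges, and $d^2b^\ell\le2^{d^4\log^2n}$. So we can keep $b^\ell$ tuples with the same pattern. Color each pair of them by the $q\times q$ matrix between the earlier and the later one. There are at most $d$ colors.

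Call a sequence \emph{dyadic} if it has one member, or if it consists of two dyadic halves of equal length and all pairs between the halves have the same color. We claim that, for $j\le\ell$, any $b^j$ of our tuples contain a dyadic subsequence of length $2^j$.

Let $j\ge1$ and divide the tuples into the first half $X$ and the second half $Y$. Sample $f^2$ members of $Y$ independently at random. Two members of $X$ whose colors differ on more than $\abs Y/f$ members of $Y$ agree on the sample with probability at most $e^{-f}$. Since $b^{2\ell}e^{-f}<1$, we can fix a sample on which no such pair agrees. By tameness, the members of $X$ have at most $(qf^2+1)^{dq}\le f^{3dq}$ patterns of colors to the sample. So $b^{j-1}$ of them have the same pattern, and these contain a dyadic sequence $X'$ of length $2^{j-1}\le f/2$. At least half of the members of $Y$ see all of $X'$ in a single color, and at least $b^j/(4d)\ge b^{j-1}$ of them use the same color. Applying induction to these proves the claim.

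In a dyadic sequence, take for each color the greatest length of a subsequence monochromatic in that color. By induction and the inequality of arithmetic and geometric means, the product of these numbers is at least the length of the sequence. So one of them is at least $f^{1/d}\ge n$.
\end{proof}

\section{Labeled graphs}\label{sec:labeled}
Let $W$ be a finite vector space with a bilinear form $\beta$, not necessarily symmetric, and put $\omega(u,v)=\beta(u,v)+\beta(v,u)$. The word \emph{orthogonal} always refers to the alternating form $\omega$.

A \emph{labeled graph} is a graph $P$ with a map $\lambda\colon V(P)\to W$. We write $\spn P$ for the span of its labels. The \emph{product} $P_1P_2\cdots P_n$ is obtained from the disjoint union by joining $x\in V(P_i)$ to $y\in V(P_j)$, for $i<j$, whenever $\beta(\lambda x,\lambda y)=1$. We identify a vector with the one-vertex graph having that label, and call a product of vectors a \emph{word}.

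For distinct vertices of $P$ put
\[D(x,y)=A(x,y)+\beta(\lambda x,\lambda y).\]
The \emph{skeleton} $\Gamma(P)$ is the graph on $V(P)$ in which $x,y$ are adjacent unless $D(x,y)=D(y,x)=0$. In particular, vertices with nonorthogonal labels are adjacent in the skeleton. We call $P$ \emph{coherent} if $\Gamma(P)$ is connected.

A homogeneous sequence of $n\ge2$ tuples induces a power $P^n$. Indeed, drop repeated entries, label the $a$-th entries by $e_a$, and let $\beta(e_a,e_b)=A(x_a,y_b)$ for $x$ earlier than $y$. Positions $a$ and $b$ are then adjacent in $\Gamma(P)$ unless
\begin{equation}\label{eq:skeleton}
A(x_a,x_b)=A(x_a,y_b)=A(y_a,x_b)
\end{equation}
for distinct members $x,y$. This condition does not depend on their order.

\subsection{Reducts}
If $u$ and $v$ have the same label $w$, then the \emph{labeled pair operation} replaces $P$ by $P\circ uv$ and adds $w$ to the label of each vertex that distinguishes $u$ and $v$. A \emph{reduct} of $P$ is obtained by such operations and vertex deletions, so it is a vertex-minor. By Lemma~\ref{lem:twins}, if $P'$ is a reduct of $P$, then $QP'Q'$ is a reduct of $QPQ'$ for all labeled graphs $Q,Q'$. We use this without further mention.

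Suppose that $\lambda u$ is orthogonal to $\spn P$. We define $P\star u$ by adding $\lambda u$ to the labels of the neighbors of $u$ in $\Gamma(P)$, and choosing the edges so that $D(x,y)$ changes exactly when $x$ and $y$ are both such neighbors. This is possible because $\omega(\lambda x,\lambda y)$ does not change. If $\omega$ vanishes on $\spn P$, then $\Gamma(P\star u)=\Gamma(P)*u$.

\begin{LEM}\label{lem:star}
Let $u,v$ have the same label $w$, orthogonal to $\spn P$, and let $P'$ be the result of the labeled pair operation.
\begin{enumerate}
\item If $\omega$ vanishes on $\spn P$, then $\Gamma(P')\setminus u\setminus v=\Gamma(P)\circ uv\setminus u\setminus v$.
\item If $v$ is isolated in $\Gamma(P)$, then $P'=P\star u$.
\end{enumerate}
\end{LEM}
\begin{proof}
Let $x,y$ be two other vertices. Write $\gamma,\gamma',\delta,\delta'$ for $D(x,u)$, $D(x,v)$, $D(y,u)$, $D(y,v)$, and put
\[E=(\gamma+\gamma')\beta(w,\lambda y)+(\delta+\delta')\beta(\lambda x,w).\]
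By \eqref{eq:pair}, $A(x,y)$ changes by $\gamma\delta+\gamma'\delta'+E+A(u,v)(\gamma+\gamma')(\delta+\delta')$. The value $\beta(\lambda x,\lambda y)$ changes by $E+\beta(w,w)(\gamma+\gamma')(\delta+\delta')$. So $D(x,y)$ changes by
\[\gamma\delta+\gamma'\delta'+D(u,v)(\gamma+\gamma')(\delta+\delta').\]
This proves (1). In (2) this change is $\gamma\delta$, and $A(u,v)=\beta(w,w)$. Each of $A(x,u)$, $A(x,v)$, $\beta(\lambda x,w)$ changes by $\gamma\beta(w,w)$, so $D(x,u)$ and $D(x,v)$ are kept.
\end{proof}

In particular, $P\star u$ is a reduct of $P^2$, since the second copy of $u$ can serve as $v$. The vertex $v$ is not used up, and this gives more.

\begin{LEM}\label{lem:spare}
Let $P_1,\ldots,P_n$ have labels in a subspace $U$. Let $P_i'$ be obtained from $P_i$ by deletions and by operations $\star$ at vertices whose labels are orthogonal to $U$. Then the product of all but at most $\abs U$ of the $P_i'$ is a reduct of $P_1\cdots P_n$.
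\end{LEM}
\begin{proof}
Treat the factors in turn, keeping a set of spare vertices that are isolated in the skeleton of the whole product. Suppose the next operation is $\star$ at $u$. If some spare vertex has label $\lambda u$, use Lemma~\ref{lem:star}(2). Otherwise delete the rest of the current factor and keep $u$ as a spare vertex. This happens at most once for each label.
\end{proof}

Sacrificing a few disjoint copies to undo a change of low rank is also an idea of Campbell et al.\ \cite{CGHKMOW2025}.

\subsection{Available vectors}
Let $P$ be coherent with $p$ vertices, and put $m(p)=16^{2^p}$. A vector is \emph{available} if it is a reduct of $P^{m(p)}$. Every word of $\ell$ available vectors is then a reduct of $P^{\ell m(p)}$.

A set $\Delta$ of vectors is \emph{closed} if $u+v\in\Delta$ for all nonorthogonal $u,v\in\Delta$. It is \emph{connected} if the graph on $\Delta$ formed by the nonorthogonal pairs is connected. Such sets are familiar as orbits of groups generated by transvections \cite{BH1986}. We write $[r,s]=rs^T+sr^T$. For all vectors $c,r,s$,
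\begin{equation}\label{eq:square}
[r,s]=\sum_{i,j\in\F}(c+ir+js)(c+ir+js)^T.
\end{equation}

\begin{LEM}\label{lem:available}
Let $P$ be coherent.
\begin{enumerate}
\item If $\omega$ vanishes on $\spn P$, then for all $r,s\in\spn P$ the matrices $[r,s]$ and $rr^T$ are sums of matrices $ww^T$ with $w$ available.
\item Otherwise $\spn P$ is spanned by a closed connected set of available vectors.
\end{enumerate}
\end{LEM}
\begin{proof}
(1) The sum of the labels on an induced path of $\Gamma(P)$ is available. To see this, delete the other vertices, and repeatedly apply $\star$ at the last vertex and delete it. This uses at most $2^p$ copies of $P$. Now take an induced path from $x$ to $y$, and let $c$ be the sum of its internal labels. By \eqref{eq:square}, $[\lambda x,\lambda y]$ is a sum of the required kind. So is $(\lambda x)(\lambda x)^T$, and these matrices span all those in the statement.

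(2) Let $\Delta_0$ be the set of vectors that are reducts of $P^{3\cdot2^p}$, and let $\Delta_1$ be the smallest closed set containing it. If $\omega(u,v)=1$, then the middle vertex of the word $vuv$ distinguishes the other two, so $u+v$ is a reduct of this word. As $\abs{\Delta_1}\le2^p$ and $3\cdot2^p\cdot3^{2^p}\le m(p)$, every vector of $\Delta_1$ is available.

Some two labels of $P$ are nonorthogonal. Let $\Delta$ be their component in $\Delta_1$. It is closed and connected. Let $U$ be its span, and let $U^0$ consist of the vectors of $U$ orthogonal to $\spn P$. Every vector of $\Delta_1\setminus\Delta$ is orthogonal to $U$, and $\Delta_1$ spans $\spn P$. Hence $(\Delta_1\setminus\Delta)\cap U\subseteq U^0$.

Suppose $U\ne\spn P$. Take a shortest path in $\Gamma(P)$ from a vertex with label in $\Delta$ to a vertex with label outside $U$. Its internal labels are in $U^0$. Delete the other vertices, and remove the internal vertices one at a time by $\star$ and deletion. The skeleton remains a path, and labels change by vectors of $U^0$. We obtain a coherent reduct $F$ of $P^{2^p}$ with two vertices. Their labels satisfy $u\in U$, $v\notin U$, and $\omega(x,u)=1$ for some $x\in\Delta$.

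In $F^3$, the middle copy of the first vertex distinguishes two copies of the second. So both $v$ and $u+v$ are in $\Delta_0$. One of them is nonorthogonal to $x$ and therefore lies in $\Delta$. But neither lies in $U$, a contradiction.
\end{proof}

For $w_1,\ldots,w_\ell$ in a subspace $U$, we regard $R=\sum w_iw_i^T$ as the map from the dual space $U^*$ to $U$ given by $R\psi=\sum\psi(w_i)w_i$.

\begin{LEM}\label{lem:tensor}
Suppose that $\omega$ vanishes on $U$, and let $R$ be as above. Let $Q$ be a labeled graph, and for $y\in V(Q)$ let $\varphi_y\in U^*$ be the restriction of $\beta(\lambda y,\cdot)$. Suppose that $\psi_y\in U^*$ satisfies $\psi_y+\beta(R\psi_y,\cdot)=\varphi_y$ on $U$ for each $y$. Then $Qw_1\cdots w_\ell$ has a vertex-minor on $V(Q)$ in which the adjacency of $y$ and $z$ is $A_Q(y,z)+\varphi_z(R\psi_y)$.
\end{LEM}
\begin{proof}
Let $x_i$ be the vertex $w_i$. Apply Lemma~\ref{lem:schur} with $B_{x_ix_i}=\beta(w_i,w_i)+1$ and $\xi_y=e_y+\sum\psi_y(w_i)e_{x_i}$. The entry of $B\xi_y$ at $x_i$ is $\varphi_y(w_i)+\beta(R\psi_y,w_i)+\psi_y(w_i)=0$, and its entry at $z$ is as claimed.
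\end{proof}

\section{Obtaining circle graphs from a periodic graph}\label{sec:circle}
For labeled graphs $Q$ and $P$, define a linear map $\varphi\colon\spn P\to\F^{V(Q)}$ by $\varphi(w)=(\beta(\lambda y,w))_{y\in V(Q)}$.

\begin{PROP}\label{prop:circle}
Let $P$ be coherent with $p$ vertices, and suppose that $\varphi$ has rank at least $12h(h+1)$. If $n\ge p^2m(p)$, then $QP^n$ has every circle graph on $h$ vertices as a vertex-minor.
\end{PROP}

We keep these hypotheses throughout the section. Thus $Q$ followed by any word of at most $p^2$ available vectors is a vertex-minor of $QP^n$. Note that $p\ge12h(h+1)$.

\begin{LEM}\label{lem:universal}
Let $U_0\subseteq U$ be subspaces of $\spn P$ such that $\omega$ vanishes on $U$ and $\varphi$ has rank at least $2h+1$ on $U_0$. Suppose that for all $r,s\in U_0$, the matrix $[r,s]$ is a sum of matrices $ww^T$ with $w\in U$ available. Then $QP^n$ has every graph on $h$ vertices as a vertex-minor.
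\end{LEM}
\begin{proof}
Take a subspace of $U_0$ of dimension $2h+1$ on which $\varphi$ is injective. There $\beta$ is symmetric and $w\mapsto\beta(w,w)$ is linear, so $\beta$ is alternating on a subspace of dimension $2h$. Hence $\beta$ vanishes on a further subspace $U_1$ of dimension $h$. Choose $y_1,\ldots,y_h\in V(Q)$ such that the $\varphi_{y_i}$ restrict to a basis of $U_1^*$, and let $r_1,\ldots,r_h$ be the dual basis.

Let $R$ be the sum of $[r_i,r_j]$ over any chosen set of pairs $\{i,j\}$. It is a sum of matrices $ww^T$ with $w\in U$ available, and at most $p^2$ terms are needed. The vector $R\psi$ lies in $U_1$ and depends only on the restriction of $\psi$ to $U_1$. So $\psi_y=\varphi_y+\beta(R\varphi_y,\cdot)$ satisfies $R\psi_y=R\varphi_y$, and Lemma~\ref{lem:tensor} applies. It changes the adjacency of $y_i$ and $y_j$ exactly for the chosen pairs.
\end{proof}

\begin{LEM}\label{lem:clique}
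If a closed set of available vectors contains $6h$ pairwise nonorthogonal vectors, then $QP^n$ has every permutation graph on $3h$ vertices as a vertex-minor.
\end{LEM}
\begin{proof}
Let $s=3h$ and let the vectors be $q_1,\ldots,q_{2s}$. Put $t_1=q_1$ and $t_j=q_{j-1}+q_j$ for $j>1$. These vectors are available, and two of them are orthogonal if their indices have the same parity. Form the word consisting of $t_2,t_4,\ldots,t_{2s}$, then vertices $y_1,\ldots,y_s$ in an arbitrary order with $\lambda y_i=q_{2i}$, and then $t_1,t_3,\ldots,t_{2s-1}$.

We use Lemma~\ref{lem:schur} with $B_{xx}=\beta(\lambda x,\lambda x)$ for all $x$. Let $\xi_i$ be the characteristic vector of $Y_i=\{y_i,t_1,\ldots,t_{2i}\}$. The labels in $Y_i$ sum to zero. Therefore
\[(B\xi_i)_x=\omega(\sigma,\lambda x),\]
where $\sigma$ is the sum of the labels of the members of $Y_i$ that precede $x$. If $x=t_j$, then $\sigma$ is a sum of vectors $t_{j'}$ with $j'\equiv j\pmod2$, so this entry is $0$. If $x=y_j$ with $j>i$, then $\sigma$ is $q_1+\cdots+q_{2i}$, with one more term $q_{2i}$ if $y_i$ precedes $y_j$. So for $i<j$, the vertices $y_i$ and $y_j$ are adjacent in the resulting vertex-minor if and only if $y_i$ precedes $y_j$ in the word.
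\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:circle}]
If $\omega$ vanishes on $\spn P$, apply Lemmas~\ref{lem:available}(1) and~\ref{lem:universal}. Otherwise let $\Delta$ be the set given by Lemma~\ref{lem:available}(2). By Lemmas~\ref{lem:perm} and~\ref{lem:clique}, we may assume that $\Delta$ has no $6h$ pairwise nonorthogonal vectors.

Fix $c\in\Delta$ and let $C=\{u\in\Delta:\omega(c,u)=1\}$. We claim that $C$ spans $\spn P$. If $u\in\Delta\setminus C$ is nonorthogonal to some $x\in C$, then $x+u\in C$. So $u$ is a sum of two members of $C$, and every vector nonorthogonal to $u$ is nonorthogonal to one of them. Since $\Delta$ is connected, the claim follows.

Start with a pool of $12h(h+1)$ vectors of $C$ whose images under $\varphi$ are independent, and repeat the following step. Remove from the pool a maximal set $K$ of pairwise nonorthogonal vectors, and select one vector $l\in K$. Each remaining $u$ is orthogonal to some $l'\in K$. If $\omega(u,l)=1$, replace $u$ by $u+l+l'$. This vector is in $\Delta$, because $l+l'\in\Delta$ is nonorthogonal to $u$. It lies in $C$ and is orthogonal to $l$.

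The pool stays orthogonal to all selected vectors, and the images of the pool and the selected vectors stay independent. As $\abs K<6h$, we can select pairwise orthogonal $l_1,\ldots,l_{2h+2}\in C$ with independent images.

Adding one vector at a time shows that $c$ plus any sum of the $l_i$ is in $\Delta$. Let $U_0$ consist of the sums of an even number of the $l_i$, and let $U$ be the span of $U_0$ and $c$. Then $\omega$ vanishes on $U$. By \eqref{eq:square}, Lemma~\ref{lem:universal} applies.
\end{proof}

\section{Obtaining a periodic graph from a well-linked set}\label{sec:grid}
This section proves our first theorem.

\begin{THM}\label{thm:grid}
There is a constant $c$ such that every graph of rank-width greater than $2^{2^{ch^8}}$ has every circle graph on $h$ vertices as a vertex-minor.
\end{THM}

Throughout the section $k\ge2$ is a power of two, $q=18k+9$, and $d=2^{q^2}$. The graph $G$ is $d$-tame and $Z$ is a well-linked set. Both properties are preserved by local complementation.

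\subsection{Finding a frame}
A \emph{$(j,N)$-frame} consists of a set $I$ of $j$ vertices and disjoint sets $Z_1,\ldots,Z_j\subseteq Z\setminus I$ of size $N$, such that all vertices of $Z_i$ have the same neighborhood in $I$ and these $j$ neighborhoods are linearly independent.

\begin{LEM}\label{lem:frame}
Let $0\le j<k$, $N\ge d$, and $\abs Z\ge N^{4d}$. If $G$ has a $(j,N^2)$-frame, then some graph locally equivalent to $G$ has a $(j+1,N)$-frame.
\end{LEM}
\begin{proof}
Suppose not. We first show that the adjacency to $Z$ is close to a bilinear form. We then find a new frame in the graph of errors.

\smallskip\noindent\emph{Step 1: labels.}
Consider any $(j,N')$-frame with $N'\ge4N$ in a graph locally equivalent to $G$. For $v\notin I$, let $g(v)\in\F^j$ be the coordinate vector of $N(v)\cap I$ in the basis given by the frame. Let $f(v)\in\F^j$ have as its $i$-th entry a most frequent value of $A(v,z)$ for $z\in Z_i\setminus\{v\}$. Call $z\in Z\setminus(I\cup\{v\})$ \emph{exceptional} for $v$ if $A(v,z)\ne f(v)\cdot g(z)$. Then:
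\begin{enumerate}
\item[$(*)$] For each $v\notin I$ and each $\gamma\in\F^j$, fewer than $N$ vertices $z$ with $g(z)=\gamma$ are exceptional for $v$.
\end{enumerate}
Otherwise $N$ such vertices, together with $N$ nonexceptional vertices of each $Z_i\setminus\{v\}$, form a $(j+1,N)$-frame with $I\cup\{v\}$.

Shrink each $Z_i$ of the given frame to a set of size $4N$ on which $f$ is constant. By $(*)$, this does not change $f$. Let $M$ be the matrix whose $i$-th row is the value of $f$ on $Z_i$. For $i\ne l$, more than three quarters of the pairs in $Z_i\times Z_l$ have adjacency $M_{il}$, and likewise $M_{li}$. So $M$ is symmetric.

Put $S=I\cup Z_1\cup\cdots\cup Z_j$, so that $\abs S<N^2$. Label each vertex $v$ of $G\setminus S$ by $(f(v),g(v))$, and use the symmetric form
\[\beta((f,g),(f',g'))=f\cdot g'+g\cdot f'+g\cdot Mg'.\]
Let $\Gamma$ be the skeleton. If $z\in Z\setminus S$ is exceptional for no vertex of $S\setminus I$, then $f(z)=Mg(z)$, and so $\beta(\lambda v,\lambda z)=f(v)\cdot g(z)$ for all $v$. Thus, by $(*)$, every vertex has at most $(4jN+1)2^jN\le N^3$ neighbors in $Z$ in the graph $\Gamma$.

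A pair operation on $S$-twins keeps $G[S]$, so it keeps the frame and $M$. Hence this degree bound holds after any sequence of such operations, with $f$ and $g$ recomputed. Moreover, the recomputed labels are those given by the labeled pair operation. For $g$ this is Lemma~\ref{lem:twins}. For $f$ it follows from Lemma~\ref{lem:twins} and $(*)$, since a sum of two neighborhoods deviates from the sum of their majority values on fewer than $2N$ of the $4N$ vertices of $Z_i$.

\smallskip\noindent\emph{Step 2: connected pieces.}
A union of components of $\Gamma$ has cut-rank at most $2j+\abs S<\abs Z/4$ in $G$. As $Z$ is well-linked, no such union contains between $\abs Z/4$ and $\abs Z/2$ vertices of $Z$. So some component contains a set $T\subseteq Z$ with $\abs T\ge\abs Z/4$.

Choose a sequence of pair operations on $S$-twins and a set $U\subseteq V(G)\setminus(S\cup T)$ so that $T$ lies in one component of $\Gamma[T\cup U]$ and $\abs U$ is minimum. By Lemmas~\ref{lem:linking}(3) and~\ref{lem:star}(1), $U$ contains no $S$-twins. Hence $\abs U\le N^{2d}$.

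If $Y\subseteq T$ has at most $N^{10}$ vertices, then $\Gamma[T\setminus Y]$ has at most $1+(\abs U+\abs Y)N^3$ components, so one of them has at least $2N^4$ vertices. We can therefore choose $N$ disjoint subsets of $T$ of size $2N^4$, each connected in $\Gamma$, with no edges of $\Gamma$ between them. At each choice, $Y$ consists of the earlier subsets and their neighbors in $T$.

\smallskip\noindent\emph{Step 3: a new frame.}
The union of these subsets induces in $G$ a product of $N$ coherent labeled graphs. By Lemmas~\ref{lem:degree} and~\ref{lem:spare}, it has a reduct with at least $N-4^j$ factors, each having a vertex $c_i$ with $N^2$ neighbors in its skeleton. Among these neighbors choose a set $Y_i$ of $N$ vertices with the same label.

For some $j+2$ factors, the vertices $c_i$ have a common label and the sets $Y_i$ have a common label. Then each $c_i$ is complete or anticomplete to each $Y_l$, and the matrix recording this is the identity matrix or its complement. It has an invertible submatrix of order $j+1$. Since $Y_l\subseteq Z$, this gives a $(j+1,N)$-frame, a contradiction.
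\end{proof}

\subsection{Joining two bands}
Fix a set $I$ of $k$ vertices and linearly independent subsets $I_1,\ldots,I_k$ of $I$. For nonempty $J\subseteq[k]$, a \emph{$J$-band} is a homogeneous sequence of tuples, called \emph{blocks}, such that
\begin{enumerate}[(i)]
\item each block consists of at most $3\abs J-2$ distinct vertices outside $I$,
\item for each $i\in J$, each block contains a vertex of $Z$ whose neighborhood in $I$ is $I_i$, and
\item the skeleton defined by \eqref{eq:skeleton} is connected.
\end{enumerate}

Let $\mathcal B_1,\mathcal B_2$ be disjoint bands, and let $S\supseteq I$ be a set that contains every block of $\mathcal B_1$ or $\mathcal B_2$ that it meets. Let $B_i$ be the set of vertices of $\mathcal B_i$ outside $S$. A vertex $v$ is \emph{anchored} in $\mathcal B_i$ if $v\in B_i$, or if $v\notin S\cup B_1\cup B_2$ and $v$ distinguishes two $S$-twins in $B_i$. Its \emph{anchors} are $v$ itself in the first case, and a choice of two such twins in the second.

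A \emph{link over $S$} consists of a vertex $x$ anchored in $\mathcal B_1$, two $S$-twins $y,y'$ anchored in $\mathcal B_2$ and distinguished by $x$, their anchors, and the blocks containing the anchors. It is disjoint from $S$. We list these items as a $q$-tuple in a fixed format, with repetitions where needed.

\begin{LEM}\label{lem:link}
Let $s\ge\max(d,\abs S)$, and suppose both bands have length $N\ge s^{d^3}$. Then some graph locally equivalent to $G$ has the same induced subgraph on $S\cup B_1\cup B_2$ and has a link over $S$.
\end{LEM}
\begin{proof}
Put $S'=S\cup B_1\cup B_2$, and let $U$ be the set of vertices outside $S'$ anchored in neither band. By Lemma~\ref{lem:twins}, a pair operation on $S'$-twins in $U$ keeps $G[S']$ and does not change which vertices are anchored in which band.

As $Z$ is well-linked, $\kappa(B_1,B_2)\ge N-s$. Choose a sequence of such operations and a set $U'\subseteq U$ so that this inequality holds after deleting $U\setminus U'$, and $\abs{U'}$ is minimum. By Lemma~\ref{lem:linking}(3), $U'$ contains no $S'$-twins.

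Let $R$ contain one vertex from each class of $S$-twins in $B_1$ and one from each class in $B_2$. Then $\abs R\le2(s+1)^d$. The neighborhood in $S'$ of a vertex of $U$ is determined by its neighborhood in $S\cup R$. So
\[\abs{U'}\le(s+2(s+1)^d+1)^d\le s^{3d^2}.\]
Let $V_1$ be the set of vertices anchored in $\mathcal B_1$, and let $V_2$ be the set of the other vertices anchored in $\mathcal B_2$. Then $B_i\subseteq V_i$, and
\[\rho^*(V_1,V_2)\ge N-2s-\abs{U'}>(s+1)^d.\]
Thus $V_2$ has more distinct neighborhoods in $V_1$ than in $S$. So some $x\in V_1$ distinguishes two $S$-twins in $V_2$.
\end{proof}

\begin{LEM}\label{lem:merge}
Let $\mathcal B_1$ be a $J_1$-band and $\mathcal B_2$ a $J_2$-band, where $J_1\cap J_2=\emptyset$. Take a homogeneous sequence of $n\ge2$ links, each over a set containing the earlier ones. Then its restriction to some set of positions is a $(J_1\cup J_2)$-band.
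\end{LEM}
\begin{proof}
Consider the skeleton of the sequence. The positions of each block induce a connected subgraph, since \eqref{eq:skeleton} does not depend on the order of the members.

Suppose a vertex $v$ of the second link distinguishes two of its vertices $a,a'$ that have the same neighbors in the first link. The copy of $v$ in the first link does not distinguish them. By \eqref{eq:skeleton}, $v$ is adjacent to $a$ or $a'$ in the skeleton.

Hence $x$ is adjacent in the skeleton to one of $y,y'$, say $y$. Likewise, $x$ lies in or is adjacent to a block of $\mathcal B_1$, and $y$ lies in or is adjacent to a block of $\mathcal B_2$. Keep these two blocks, $x$, and $y$. They have at most $(3\abs{J_1}-2)+(3\abs{J_2}-2)+2$ vertices.
\end{proof}

Lemma~\ref{lem:ramsey} is too expensive to use after every single join, so we join the bands in rounds.

\begin{LEM}\label{lem:round}
Let $n\ge d$ and let $J_1,\ldots,J_{2m}$ partition $[k]$. Suppose that $G$ has pairwise disjoint $J_i$-bands of length at least $2^{d^{5k}\log^2n}$. Then some locally equivalent graph has pairwise disjoint $(J_{2i-1}\cup J_{2i})$-bands of length $n$ for $i\in[m]$.
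\end{LEM}
\begin{proof}
Put $N_m=\lceil2^{d^4\log^2n}\rceil$ and $N_{i-1}=N_i^{2d^3}$. The given bands have length at least $N_0$, and we shorten them to $N_0$. We maintain a collection of disjoint sequences, each a band or a sequence of links.

Before step $i$, all sequences have length $N_{i-1}$. Shorten them to length $N_i$, except the bands for $J_{2i-1}$ and $J_{2i}$. Apply Lemma~\ref{lem:link} to these two bands $N_i$ times. Each time, let $S$ consist of $I$, the other sequences, and the links already found in this step. Then $\abs S\le k+kqN_i\le N_i^2$, so we may take $s=N_i^2$. No application changes the subgraph induced on $I$, the current sequences, and the earlier links. Finally replace the two bands by the sequence of links.

After $m$ steps, apply Lemmas~\ref{lem:ramsey} and~\ref{lem:merge} to each sequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:grid}]
We may assume $h\ge3$. Let $k$ be the least power of two with $k\ge12h(h+1)$, and suppose that $G$ has rank-width greater than $2^{d^{13k^2}}$. Since $d^{13k^2}=2^{O(k^4)}=2^{O(h^8)}$, it is enough to treat such graphs. By Lemma~\ref{lem:tame} we may assume that $G$ is $d$-tame. By Theorem~\ref{thm:welllinked} it has a well-linked set $Z$ of size $2^{d^{13k^2}}$.

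Put $N=2^{d^{12k^2}}$, so that $\abs Z\ge N^{2^{k+2}d}$. Starting from the empty frame, $k$ applications of Lemma~\ref{lem:frame} give a $(k,N)$-frame in a locally equivalent graph. Let $I_i$ be the neighborhood of $Z_i$ in $I$.

Define $\ell_0=d$ and $\ell_{i+1}=d^{5k}\ell_i^2$. The number $d^{5k}\ell_i$ is squared at each step, so $\ell_{1+\log k}\le(d^{5k+1})^{2k}\le\log N$. By Lemma~\ref{lem:ramsey}, each $Z_i$ contains an $\{i\}$-band of length $2^{\ell_{\log k}}$. Applying Lemma~\ref{lem:round} $\log k$ times gives a $[k]$-band of length $2^d$.

Its blocks have $p\le3k$ vertices. At least $2^d/2^{pk}\ge p^2m(p)$ blocks have the same adjacencies to $I$. Together with $I$ they induce a graph $QP^n$, where $V(Q)=I$ and the vertices of $Q$ are labeled by new unit vectors. Here $P$ is coherent by (iii), and $\varphi$ has rank $k$ by (ii). Proposition~\ref{prop:circle} completes the proof.
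\end{proof}

\section{Main Theorem}\label{sec:main}
We return to an arbitrary positive integer $k$.

\begin{THM}\label{thm:main}
For all $k$ and $n$, there is $N$ such that every graph with a $k$-linked set of size $N$ has a $k$-basic graph of length $n$ as a vertex-minor.
\end{THM}

It follows from Theorem~\ref{thm:grid} and two propositions.

\begin{PROP}\label{prop:power}
For all $k,r,n$ there is $N$ with the following property. Every graph of rank-width at most $r$ with a $k$-linked set of size $N$ has a vertex-minor $P^n$, where $P$ is coherent, $\abs{V(P)}\le2r+4r^2$, and the form $\beta$ has rank at least $k$ on $\spn P$.
\end{PROP}

\begin{PROP}\label{prop:period}
If $P$ is coherent and $\beta$ has rank at least $k$ on $\spn P$, then for every $n$ some power of $P$ has a $k$-basic graph of length $n$ as a vertex-minor.
\end{PROP}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $M_{ab}=1$ if and only if $a\ge b$. Then $L_n(M)$ is $k$-basic. It is also a permutation graph: compare the lexicographic order with the order by increasing second coordinate and then decreasing first coordinate. So by Theorem~\ref{thm:grid} we may assume that the rank-width is at most some $r$ depending on $k$ and $n$. Up to isomorphism, there are finitely many choices of $P$ with at most $2r+4r^2$ vertices together with a form on $\spn P$. The two propositions now give the theorem.
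\end{proof}

We need two lemmas. A set \emph{splits} a factor of a product if it contains some but not all of its vertices.

\begin{LEM}\label{lem:split}
Let $P$ be coherent with $p$ vertices. If $X$ splits more than $p^2k$ factors of $P^n$, then $\rho(X)\ge k$.
\end{LEM}
\begin{proof}
Each split factor has an edge $ab$ of $\Gamma(P)$ with the copy of $a$ in $X$ and the copy of $b$ outside $X$. Some ordered pair $(a,b)$ occurs in $k+1$ factors. The matrix between these copies of $a$ and of $b$ is constant on, above, and below the diagonal, and the three constants are not all equal. Such a matrix has rank at least $k$.
\end{proof}

\begin{LEM}\label{lem:apex}
Let $P_1\cdots P_{2n}$ be an induced subgraph of $G$ with labels in $U$. Suppose that for each other vertex $y$ there is $\varphi_y\in U^*$ with $A(y,x)=\varphi_y(\lambda x)$ for all $x$ in the product, and that
\[\kappa_G(V(P_1\cdots P_n),V(P_{n+1}\cdots P_{2n}))\ge k.\]
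Then there is a symmetric form $\sigma$ on $U$ such that $\beta+\sigma$ has rank at least $k$ on $U$, and adding $\sigma(\lambda x,\lambda x')$ to each adjacency of the product gives a vertex-minor of $G$.
\end{LEM}
\begin{proof}
By Lemma~\ref{lem:linking}(2), local complementations at the other vertices make the matrix between the two halves have rank at least $k$. Local complementation at $y$ adds $\varphi_y(\lambda x)\varphi_y(\lambda x')$ to $A(x,x')$, and adds $\varphi_y$ to $\varphi_z$ for each neighbor $z$ of $y$ outside the product. So the total change is a symmetric form $\sigma$, and the matrix between the halves has entries $(\beta+\sigma)(\lambda x,\lambda x')$.
\end{proof}

The new graph is a product with respect to $\beta+\sigma$. Passing to it changes neither $\omega$ nor the skeletons, and it takes words to words.

\subsection{Finding a periodic vertex-minor}
\begin{proof}[Proof of Proposition~\ref{prop:power}]
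Let $Z$ be the $k$-linked set. Each sequence below can be made as long as we wish by choosing $N$ large in terms of $k$, $r$, and the desired length.

\smallskip\noindent\emph{Step 1: a product.}
A \emph{chain} is a sequence $X_0\subset\cdots\subset X_m$ of vertex sets such that each $X_i\setminus X_{i-1}$ contains a vertex $z_i\in Z$. Root a tree witnessing the rank-width on an edge, and walk down, always choosing a child with the most leaves in $Z$. This number is at worst halved at each step. So we find a long chain of sets of cut-rank at most $r$.

We claim that for some $t\le r$ there is a long chain with
\[\rho(X_0)=\cdots=\rho(X_m)=\kappa(X_0,V(G)\setminus X_m)=t.\]
Given a chain with cut-ranks at most $t$, divide it into many long disjoint segments. If no segment has the displayed property, then between the first and last sets of each segment there is a set of cut-rank less than $t$. These sets form a chain, and the claim follows by induction on $t$.

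By Lemma~\ref{lem:linking}(2), we may assume that $A[Y,Y']$ is an invertible $t\times t$ matrix for some $Y\subseteq X_0$ and $Y'\subseteq V(G)\setminus X_m$. As $\rho(X_i)=t$,
\[A(x,y)=A[x,Y']\,A[Y,Y']^{-1}A[Y,y]\qquad\text{for }x\in X_i,\ y\notin X_i.\]
Label each vertex $x$ by $(A[x,Y'],A[Y,x])\in\F^{2t}$. The right-hand side is a bilinear form $\beta(\lambda x,\lambda y)$. So $G=QP_1\cdots P_mQ'$ with $V(P_i)=X_i\setminus X_{i-1}$.

\smallskip\noindent\emph{Step 2: coherent factors.}
For $i<j$, color the pair $(i,j)$ by the span of the labels in the component of $\Gamma(P_i\cdots P_{j-1})$ containing $z_i$. By Ramsey's theorem there is a long sequence $i_1<i_2<\cdots<i_{2n'+1}$, with $n'\ge k$, whose consecutive pairs have the same color $U$. Let $C_1,\ldots,C_{2n'}$ be the labeled graphs induced on the corresponding components.

We check the hypotheses of Lemma~\ref{lem:apex} for $C_1\cdots C_{2n'}$. A vertex before $P_{i_1}$ or after $P_{i_{2n'+1}-1}$ clearly has a functional $\varphi_y$. Any other vertex $y$ outside the $C_l$ lies in some $P_{i_l}\cdots P_{i_{l+1}-1}$ and has no neighbor in $C_l$ in the skeleton. So $\lambda y$ is orthogonal to $U$, and $\varphi_y=\beta(\lambda y,\cdot)$ works. The condition on $\kappa$ holds because each half contains $k$ vertices of $Z$. Hence we may assume that $\beta$ has rank at least $k$ on $U$.

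\smallskip\noindent\emph{Step 3: small factors.}
By deletions and operations $\star$ at vertices with labels orthogonal to $U$, turn each $C_l$ into a coherent labeled graph $C$ with $\spn C=U$ and as few vertices as possible. Let $B$ be a set of vertices of $C$ whose labels form a basis of $U$. In this step adjacency refers to $\Gamma(C)$.

By minimality, each $v\notin B$ is a cut vertex, and every component of $\Gamma(C)\setminus v$ meets $B$. Suppose that $v$ has no neighbor in $B$. Then $\lambda v$ is orthogonal to $U$, and $\star$ at $v$ keeps the labels of $B$. It joins all nonadjacent pairs of neighbors of $v$, and keeps all edges not inside $N(v)$. As $v$ is a cut vertex, $C\star v\setminus v$ is coherent, contrary to minimality.

So every vertex outside $B$ has a neighbor in $B$. A neighbor $v\notin B$ of $b\in B$ separates $b$ from some $b'\in B$, and is therefore the second vertex of every shortest path from $b$ to $b'$. Hence $\abs{V(C)}\le\abs B+\abs B^2\le2r+4r^2$. Lemma~\ref{lem:spare} and the pigeonhole principle give $n$ equal factors.
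\end{proof}

\subsection{Reducing the period}
\begin{proof}[Proof of Proposition~\ref{prop:period}]
We may assume that $W=\spn P$. Passing to a quotient, we may also assume that no nonzero $w$ has $\beta(w,\cdot)=\beta(\cdot,w)=0$. This changes neither the powers of $P$ nor the skeleton.

\smallskip\noindent\emph{Step 1: a factor with $k$ vertices.}
We find a coherent reduct $F$ of a power of $P$ that has $k$ vertices with independent labels, and that is a word if $\omega\ne0$.

Suppose $\omega\ne0$, and take $\Delta$ from Lemma~\ref{lem:available}(2). Let $\Delta'$ be a nonempty connected independent subset of $\Delta$ whose span $U$ is not $W$. As $\Delta$ is connected, some vector of $\Delta\setminus U$ is nonorthogonal to a vector of $U$, and hence to a vector of $\Delta'$. So $\Delta'$ can be extended. We obtain such a set of size $k$, and let $F$ be a word listing it.

Suppose $\omega=0$. Choose a coherent reduct $F$ of a power of $P$ with $\dim\spn F\ge k$ and as few vertices as possible. If its labels are independent, then it has $k$ vertices, since we could otherwise delete a vertex that is not a cut vertex of $\Gamma(F)$. So suppose that a nonempty set $Y$ of vertices has label sum zero, and let $v\in Y$. Take neighborhoods in the skeleton.

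The operation $\star$ at a vertex $u$ keeps the span and coherence. Afterwards $Y$ has label sum zero if $\abs{Y\cap N(u)}$ is even, and $Y\triangle\{u\}$ has label sum zero otherwise. We may assume that $\abs{Y\cap N(v)}$ is even. Indeed, if it is odd, apply $\star$ at a neighbor $u$ of $v$ and update $Y$. With $e=\abs{Y\cap N(u)}$, the change of $N(v)$ alters the parity by $e-1$, and the change of $Y$ alters it by $e$.

Now $Y$ has label sum zero in both $F$ and $F\star v$. So the labels of both $F\setminus v$ and $F\star v\setminus v$ span $\spn F$. One of these graphs is coherent by Lemma~\ref{lem:linking}(1), contrary to minimality.

\smallskip\noindent\emph{Step 2: restoring the rank.}
Let $a=\abs{V(P)}^2k+1$ and let $n'$ be large. The graph $P^aF^{2n'}P^a$ is a reduct of a power of $P$. Let $X$ contain the first $n'$ copies of $F$ and avoid the last $n'$. We claim that $\rho(X)\ge k$.

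By Lemma~\ref{lem:split}, we may assume that each end has a copy of $P$ not split by $X$. If these two copies are on different sides, then $\rho(X)$ is at least the rank of $\beta$. If they are on the same side, take a copy of $F$ on the other side. The row of its vertex $x$ towards the two copies determines $\beta(\cdot,\lambda x)$ and $\beta(\lambda x,\cdot)$. By our initial reduction these $k$ rows are independent. This proves the claim.

By Lemma~\ref{lem:apex}, it is therefore enough to treat $F^{2n'}$ when $\beta$ is nondegenerate on $\spn F$.

\smallskip\noindent\emph{Step 3: the basic graph.}
Identify the labels of $F$ with the unit vectors of $\F^k$, and let $M$ be the matrix of $\beta$. If $F$ is a word, then $F^n=L_n(M)$, and $M+M^T$ is the adjacency matrix of $\Gamma(F)$. So $F^n$ is $k$-basic.

Otherwise $M$ is symmetric. Let $R$ be the sum of $M^{-1}$ and the identity matrix. By Lemma~\ref{lem:available}(1) applied to $F$, we have $R=\sum w_iw_i^T$ with each $w_i$ available. Apply Lemma~\ref{lem:tensor} with $Q=F^n$, $\varphi_y=M\lambda y$, and $\psi_y=\lambda y$; its hypothesis holds because $\lambda y+MR\lambda y=M\lambda y$. The new adjacency of $y$ and $z$ is
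\[A(y,z)+\beta(\lambda y,\lambda z)+\lambda y\cdot\lambda z=D(y,z)+\lambda y\cdot\lambda z.\]
This is the graph $\Gamma(F)\cart K_n$.
\end{proof}

\section{Why optimal?}\label{sec:optimal}
Every $k$-basic graph of length $n$ is a power $P^n$, where $P$ is coherent, its labels are the $k$ unit vectors, and $\beta$ is nondegenerate. We first check that these graphs have the connectivity assumed in Theorem~\ref{thm:main}.

\begin{PROP}\label{prop:converse}
In a $k$-basic graph of length $n$, every partition of cut-rank less than $k$ has a side with at most $k^4$ vertices. The graph has a $k$-linked set of size at least $\lfloor n/(k^3+2)\rfloor-1$.
\end{PROP}
\begin{proof}
Let $\rho(X)<k$. By Lemma~\ref{lem:split}, $X$ splits at most $k^3$ factors. The unsplit factors are all on one side, since $\beta$ has rank $k$. So we may assume that $X$ meets only split factors, which proves the first statement.

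Choose $\lfloor n/(k^3+2)\rfloor-1$ factors with gaps of at least $k^3+1$ factors before, between, and after them. Let $Z$ have one vertex in each chosen factor. For $X$ as above, each gap contains a factor disjoint from $X$.

Suppose $X$ meets a chosen factor $i$. Take an edge $ab$ of $\Gamma(P)$ with $(i,a)\in X$ and $(i,b)\notin X$, and factors $i^-<i<i^+$ disjoint from $X$ in the two neighboring gaps. Then $(i,a)$ distinguishes two of $(i^-,b)$, $(i,b)$, $(i^+,b)$, and no vertex of another chosen factor does. So the rows of these vertices $(i,a)$ are independent, and $\rho(X)\ge\abs{X\cap Z}$.
\end{proof}

Our list has at most $2^{k^2+1}$ families. To see that it cannot be much shorter, we use isotropic systems. For $Y\subseteq V(G)$, let $\Lambda_G(Y)$ be the space of pairs $(x,A_Gx)$ in which both vectors vanish outside $Y$. We view it as a subspace of $(\F^2)^Y$; its dimension is $\abs Y-\rho(Y)$. Call two such subspaces \emph{similar} if one is mapped to the other by applying an invertible linear map to each coordinate $\F^2$. Bouchet \cite{Bouchet1988} proved that graphs $G,G'$ on a set $V$ are locally equivalent if and only if $\Lambda_G(V)$ and $\Lambda_{G'}(V)$ are similar; see also \cite{VDD2004}.

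\begin{PROP}\label{prop:distinct}
Let $k\ge2$, let $n$ be large in terms of $k$, and let $H$ be a connected graph on $k$ vertices. Suppose that a $k$-basic graph $F$ of length $n$ is a vertex-minor of $G=H\cart K_N$. Then $F$ is of the first kind, $F=H'\cart K_n$, and $H'$ is isomorphic to a graph locally equivalent to $H$.
\end{PROP}
\begin{proof}
Regard $V(F)$ as a subset of $V(G)$. Every union of copies of $H$ has cut-rank at most $k$ in $G$, and so does its trace in $F$. A factor of $F$ that is not a copy of $H$ is split by a random such union with probability at least $1/2$. So by Lemma~\ref{lem:split}, all but at most $2k^2(k+1)$ factors of $F$ are vertex sets of copies of $H$.

Suppose that $F=L_n(M)$, and choose $a,b$ with $M_{ab}\ne M_{ba}$. Let $X$ be the union of every second one of these factors. The copies of $a$ in $X$ and the copies of $b$ in the factors between them give a large triangular matrix with nonzero diagonal. This contradicts $\rho_F(X)\le k$. Hence $F=H'\cart K_n$.

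Let $Y$ be the union of two factors $Y_1,Y_2$ that are copies of $H$. Local complementation replaces $\Lambda_G(Y)$ by a similar space, and deleting a vertex outside $Y$ can only enlarge it. Both $\Lambda_G(Y)$ and $\Lambda_F(Y)$ have dimension $k$, so they are similar. Their projections to $Y_1$ are $\{(x,A_Hx+x)\}$ and $\{(x,A_{H'}x+x)\}$, which are similar to $\Lambda_H(Y_1)$ and $\Lambda_{H'}(Y_1)$. Bouchet's theorem finishes the proof.
\end{proof}

\begin{COR}
Consider a list of graph families, each with arbitrarily large $k$-linked sets. Suppose that every vertex-minor-closed class with arbitrarily large $k$-linked sets contains a family of the list. Then the list has at least $2^{(1/2-o(1))k^2}$ families.
\end{COR}
\begin{proof}
For each connected $H$ on $k$ vertices, the vertex-minors of the graphs $H\cart K_N$ include a family of the list. By Theorem~\ref{thm:main} and Proposition~\ref{prop:distinct}, this family determines $H$ up to local equivalence and isomorphism. Almost all of the $2^{\binom k2}$ graphs on $[k]$ are connected, and each equivalence class has at most $6^kk!$ members by Bouchet's theorem.
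\end{proof}

We have not determined which of the families $L_n(M)$ can be omitted.

\section{Discussions}\label{sec:discussion}
\subsection{Prime graphs}
The only $1$-basic graph of length $n$ is $K_n$. The $2$-basic graphs are $K_2\cart K_n$, $L_n(M)$, and $L_n(M^T)$, where $M=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. The last of these contains $L_{n-1}(M)$ as an induced subgraph.

In the cycle $cp_1p_2\cdots p_{2n}c$, pivot $p_1p_2,p_3p_4,\ldots,p_{2n-1}p_{2n}$. Then $c$ is adjacent to all other vertices, and the remaining edges are $p_{2i-1}p_{2j}$ for $i\le j$. Local complementation at $c$ now gives $L_{n+1}(M)$ with its last vertex deleted. So $L_{n+1}(M)$ has $C_{2n+1}$, and hence every shorter cycle, as a vertex-minor. Thus Theorem~\ref{thm:main} with $k=2$ implies the main theorem of \cite{KO2014}.

\subsection{Vertex-minor-closed classes}
For fixed $k$ there are finitely many choices of $H$ and $M$. Theorem~\ref{thm:main} and Proposition~\ref{prop:converse} therefore give the following characterization.

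\begin{COR}
For a class $\mathcal C$ closed under isomorphism and vertex-minors, the following are equivalent.
\begin{enumerate}
\item The graphs in $\mathcal C$ have arbitrarily large $k$-linked sets.
\item For some $H$ or $M$ as in the definition of $k$-basic graphs, $\mathcal C$ contains $H\cart K_n$ for all $n$, or $L_n(M)$ for all $n$.
\end{enumerate}
\end{COR}

\subsection{The bound in the grid theorem}
We do not expect Theorem~\ref{thm:grid} to be best possible. Our method needs homogeneous sequences of tuples whose length is polynomial in $h$, and the exponential number of colors in Lemma~\ref{lem:ramsey} already costs a second exponential. Does rank-width $2^{h^{O(1)}}$ suffice? A polynomial bound looks much harder. It is not even known whether every graph with polynomially many vertices has an edgeless vertex-minor on $h$ vertices; see \cite{AFFMP2026}.

\end{document}
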